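\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb,framed}
\newcommand{\tw}{{\sf tw}}
\newcommand{\pw}{{\sf pw}}
\newcommand{\chion}{\chi_{ON}}
\newcommand{\chipcf}{\chi_{pcf}}

\begin{document}
\title{Treewidth Lower Bounds for Conflict-free Coloring on Open Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Treewidth Lower Bounds for Conflict-free Coloring}
\institute{}
\maketitle

\begin{abstract}
A coloring of a graph is conflict-free on open neighborhoods (a CFON coloring) if every vertex sees some color exactly once among its neighbors. We write $\chipcf(G)$ for the least number of colors in a CFON coloring of $G$ that is also proper.

A graph of treewidth $w$ has a proper coloring with $w+1$ colors and a CFON coloring with $w+3$ colors. It is known that $2w+1$ colors are enough to meet both requirements at once. We show that a loss linear in $w$ is unavoidable, and we prove two related bounds.
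\begin{itemize}
\item For every $w\ge1$, there is a graph $G$ of treewidth at most $w$ with $\chipcf(G)\ge\lfloor 4w/3\rfloor+2$. Hence, in a minor-closed class of $k$-colorable graphs, $\chipcf$ need not be bounded by $(1+o(1))k$.
\item Bhyravarapu and Kalyanasundaram [WG 2020] gave an algorithm for path decompositions that assigns distinct colors within each bag, and asked for an extension to treewidth. We show that any extension with this property needs $\lceil 3(w+1)/2\rceil$ colors.
\item For list coloring we obtain the exact answer. For every $w\ge2$, the least list size that guarantees a CFON coloring of all graphs of treewidth at most $w$ is $2w+1$, whether or not the coloring has to be proper.
\end{itemize}
All the lower bounds come from explicit graphs.
\end{abstract}

\section{Introduction}

In a wireless network, each receiver needs a transmitter whose frequency is used by no other transmitter in its range. Even, Lotker, Ron and Smorodinsky \cite{ELRS} modeled this requirement as conflict-free coloring; the survey \cite{Smo} describes the work that followed. On a graph, the range of a vertex is its open or its closed neighborhood \cite{Abel,PT}. We work with open neighborhoods.

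\begin{definition}[Conflict-Free Coloring]
A map $C$ from $V(G)$ to a set of colors is a \emph{CFON coloring} if, for each vertex $v$, some color occurs on exactly one neighbor of $v$. The least number of colors in such a map is denoted by $\chion(G)$.
\end{definition}

Adjacent vertices may share a color in a CFON coloring. The variant that forbids this was introduced by Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak \cite{FLRS} and has been studied widely since, see for example \cite{CPS,Hick,JLS,Liu}.

\begin{definition}[Proper Conflict-Free Coloring]
The \emph{proper conflict-free chromatic number} $\chipcf(G)$ is the least number of colors in a CFON coloring of $G$ in which adjacent vertices have different colors.
\end{definition}

Bodlaender, Kolay and Pieterse \cite{BKP} proved that $\chion(G)\le2\tw(G)+1$, where $\tw(G)$ is the treewidth of $G$. Subdivided cliques need $\tw(G)+1$ colors. For pathwidth, Bhyravarapu and Kalyanasundaram \cite{BK} lowered the bound to $\lfloor\frac53(\pw(G)+1)\rfloor$. They asked whether their bound extends to treewidth, and whether the gap to the lower bound can be closed.

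For $\chion$, the gap is at most an additive constant. The contraction argument that \cite{BK} uses for planar graphs also gives $\chion(G)\le\tw(G)+3$ (Proposition~\ref{prop:improper}). That argument produces improper colorings. The pathwidth algorithm of \cite{BK}, on the other hand, produces proper ones, and for $\chipcf$ the gap has remained a factor of two. The best published upper bound is $\chipcf(G)\le2\tw(G)+1$. Liu \cite{Liu} proved it in a form that also holds for lists; see also Hickingbotham \cite{Hick}.

The same factor appears for minor-closed classes. If all graphs in such a class are $k$-colorable, then the method of Jim\'enez, Lintzmayer and Sambinelli \cite{JLS} gives $\chipcf\le 2k$ on the class. In related settings the factor can be avoided. Graphs without a $K_{k+1}$ minor have partial conflict-free colorings on closed neighborhoods with $k$ colors \cite{Abel}. If ``exactly once'' is relaxed to ``an odd number of times'', then $k$-trees have proper colorings with $k+O(\log k)$ colors \cite{KO}. It is therefore natural to ask whether $\chipcf(G)\le(1+o(1))\tw(G)$. We show that the answer is no.

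\subsection{Our Results and Discussion}

\begin{enumerate}
\item In Section~\ref{sec:tw}, we construct graphs of treewidth at most $w$ with $\chipcf\ge\lfloor4w/3\rfloor+2$. To the best of our knowledge, no earlier construction needs more than $(1+o(1))w$ colors. Properness and conflict-freeness each cost $w+O(1)$ colors on these graphs, so the linear excess arises only when they are combined. The result also shows that the bound $2k$ for minor-closed classes cannot be lowered below $4k/3$.

We do not determine the optimal coefficient of $w$. In particular, we do not know whether $4/3$ is optimal.

\item In Section~\ref{sec:rainbow}, we consider colorings in which the vertices of each bag have distinct colors. This is the first invariant of the algorithm in \cite{BK}. We show that such colorings can require $\lceil3(w+1)/2\rceil$ colors, whichever tree decomposition of width at most $w$ is used. Thus an extension of that algorithm to treewidth cannot reach a coefficient below $3/2$ while keeping the invariant.

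\item In Section~\ref{sec:list}, we show that lists of size $2w$ do not suffice at treewidth $w\ge2$, even for improper CFON colorings. So Liu's bound of $2w+1$ is optimal for every $w$; the small cases $w=1,2$ are noted in \cite{Liu}. For lists, this closes the gap raised in \cite{BK} in favor of the upper bound.
\end{enumerate}

Our constructions use three earlier ideas. Expensive sets were introduced in \cite{BK}, where they serve to prove an upper bound. Attaching several copies of a gadget, so that one copy contains no uniquely colored neighbor of the attachment vertices, follows the lower bound construction of Abel et al.\ \cite{Abel}. Attaching a gadget for each possible coloring of the attachment vertices is a standard device in list coloring \cite{ERT}.

\section{Preliminaries}

Graphs are finite and simple and have no isolated vertices. We write $N(v)$ for the open neighborhood of $v$. A set $A$ of vertices is \emph{complete to} a set $B$ if every vertex of $A$ is adjacent to every vertex of $B$.

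Given a CFON coloring $C$, we fix for each vertex $v$ a neighbor $f(v)$ whose color occurs exactly once in $N(v)$. We call $f(v)$ the \emph{witness} of $v$ and put $U(v)=C(f(v))$. For a set $S$ of vertices, let
\[
C(S)=\{C(v):v\in S\},\quad U(S)=\{U(v):v\in S\},\quad \Gamma(S)=C(S)\cup U(S).
\]
Following \cite{BK}, we call $S$ \emph{expensive} if $|\Gamma(S)|=2|S|$. The next lemma is immediate from the definitions.

\begin{lemma}\label{lem:block}
Let $C$ be a CFON coloring, and let $u$ be a vertex that is adjacent to every vertex of $S$ and is not the witness of any vertex of $S$. Then $C(u)\notin U(S)$. If $C$ is proper, then $C(u)\notin\Gamma(S)$, and $U(v)\ne C(v)$ for every vertex $v$.
\end{lemma}

\begin{definition}[Tree Decomposition]
A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V(G)$, called \emph{bags}, such that
\begin{itemize}
\item the two ends of each edge of $G$ lie together in some bag, and
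\item for each vertex of $G$, the nodes whose bags contain it form a nonempty subtree.
\end{itemize}
Its \emph{width} is the size of a largest bag minus one. The \emph{treewidth} $\tw(G)$ is the least width of a tree decomposition of $G$.
\end{definition}

If $\tw(G)\le w$, then every minor of $G$ has treewidth at most $w$ and has a proper coloring with $w+1$ colors \cite{Diestel}. The following proposition is the planar argument of \cite{BK} combined with this fact. We include it only for comparison with our lower bounds.

\begin{proposition}\label{prop:improper}
$\chion(G)\le\tw(G)+3$.
\end{proposition}

\begin{proof}
Let $V_0$ be a maximal set of vertices at pairwise distance at least three. Let $V_1$ be the set of their neighbors, and let $V_2$ consist of the remaining vertices. Every $v\in V_0\cup V_2$ has a neighbor $g(v)\in V_1$. Contracting all the edges $vg(v)$ gives a minor with vertex set $V_1$. Color this minor properly with $\tw(G)+1$ colors, and use one further color on $V_0$ and another on $V_2$.

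A vertex of $V_1$ has exactly one neighbor in $V_0$. For $v\in V_0\cup V_2$, the vertex $g(v)$ is adjacent in the minor to every other neighbor of $v$ in $V_1$. So the color of $g(v)$ occurs exactly once in $N(v)$.
\qed
\end{proof}

\section{Treewidth}\label{sec:tw}

\begin{theorem}[Main Treewidth Result]\label{thm:main}
For every $w\ge1$, there is a graph $G$ with $\tw(G)\le w$ and $\chipcf(G)\ge\lfloor4w/3\rfloor+2$.
\end{theorem}

We build a graph in which every proper CFON coloring has an expensive set $X$ of size $m=\lfloor w/3\rfloor+1$. A clique of size $w+1-m$ attached to $X$ then brings the number of colors to $w+1+m$.

We find $X$ one vertex at a time. The next vertex $z$ needs both $C(z)$ and $U(z)$ to lie outside $\Gamma(X)$. Joining $z$ to $X$ would take care of $C(z)$, but $z$ could then use a vertex of $X$ as its witness. So we choose $z$ from a clique that has no edges to $X$ and is too large to be colored from $\Gamma(X)$. If $U(z)$ still lies in $\Gamma(X)$, we keep $z$ as a helper and try again with a new clique that is joined to the helpers. Each helper rules out one color of $\Gamma(X)$, so the cliques can shrink as the helpers accumulate, and eventually an attempt succeeds. The graph has to contain all the choices that this search could make.

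\medskip
\noindent\textbf{Construction.}
Let $w$, $m$ and $a$ be integers with
\begin{equation}\label{eq:par}
a\in\{1,2\},\qquad 1\le m\le w,\qquad (a+1)(m-1)\le w.
\end{equation}
This section uses $a=2$, and Section~\ref{sec:rainbow} uses $a=1$.

A \emph{state} is a pair $(X,Y)$ of disjoint sets of vertices that have already been created, with $|X|\le m$ and $|Y|\le a|X|$. It is \emph{final} if $|X|=m$. To \emph{expand} a state is to create $w+1$ disjoint sets of new vertices, called its \emph{branches}. Each branch is built by one of the following rules.

\begin{framed}
\noindent\textbf{Rule 1 (the state is not final).} Create a clique $K$ of $a|X|-|Y|+1$ vertices and make it complete to $Y$. The vertices of $K$ are called \emph{candidates for $X$}. For each $z\in K$,
\begin{itemize}
\item expand the state $(X\cup\{z\},\emptyset)$, and
\item if $|Y|<a|X|$, also expand the state $(X,Y\cup\{z\})$.
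\end{itemize}
These states are \emph{successors} of $(X,Y)$. The branch consists of $K$ and all the vertices created in these expansions.

\smallskip
\noindent\textbf{Rule 2 (the state is final).} Create a clique $K$ of $w+1-m$ vertices and make it complete to $X$. The branch is $K$.
\end{framed}

Let $G(w,m,a)$ be the graph obtained by expanding $(\emptyset,\emptyset)$. It has no edges other than those named in the rules. Passing to a successor increases $(|X|,|Y|)$ lexicographically, so the graph is finite. From now on, ``state'' refers to a state that is expanded during the construction. Every final state has $Y=\emptyset$.

We need two facts about this graph. They are proved in Section~\ref{sec:structure}, after the main theorem.

\begin{lemma}\label{lem:width}
The graph $G(w,m,a)$ has no isolated vertices and has treewidth at most $w$.
\end{lemma}

\begin{lemma}\label{lem:nbr}
Let $B$ be a branch of a non-final state $(X,Y)$, let $K$ be the clique that Rule~1 creates for $B$, and let $z\in K$. Every neighbor $u$ of $z$ satisfies at least one of the following.
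\begin{description}
\item[N1.] $u\in Y$.
\item[N2.] $u\in B$, $u$ is a candidate for $X$, and $u$ is adjacent to every vertex of $Y$.
\item[N3.] $u\in B$, and $u$ is adjacent to every vertex of $X$.
\end{description}
Moreover, at least $w+1$ vertices are adjacent to every vertex of $X\cup\{z\}$.
\end{lemma}

Now fix a proper CFON coloring $C$ of $G(w,m,a)$, together with its witnesses. A branch of $(X,Y)$ is \emph{clean} if it contains no witness of a vertex of $X\cup Y$. Every state has $|X\cup Y|\le w$, by \eqref{eq:par}. Since its $w+1$ branches are disjoint, every state has a clean branch.

\begin{lemma}\label{lem:final}
If there is a final state $(X,\emptyset)$ in which $X$ is expensive, then $C$ uses at least $w+1+m$ colors.
\end{lemma}

\begin{proof}
Let $K$ be a clean branch of the state. It is a clique, so it has $w+1-m$ distinct colors. By Lemma~\ref{lem:block}, none of them is among the $2m$ colors of $\Gamma(X)$.
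\qed
\end{proof}

We reach such a state by passing from successor to successor, while keeping the following properties.

\begin{framed}
\begin{description}
\item[Invariant 1.] The set $X$ is expensive.
\item[Invariant 2.] $C(y)\notin\Gamma(X)$ for every $y\in Y$.
\item[Invariant 3.] The colors $U(y)$, for $y\in Y$, are distinct and lie in $\Gamma(X)$.
\end{description}
\end{framed}

\begin{theorem}[Technical Treewidth Result]\label{thm:tech}
Let $a=2$. Every non-final state that satisfies Invariants 1, 2 and 3 has a successor that satisfies them.
\end{theorem}

\begin{proof}
Let $(X,Y)$ be such a state. Let $B$ be a clean branch of it, with clique $K$.

We first choose a candidate. The clique $K$ is complete to $Y$ and $B$ is clean, so by Lemma~\ref{lem:block} no color of $U(Y)$ occurs on $K$. By Invariants 1 and 3,
\[
|\Gamma(X)\setminus U(Y)|=2|X|-|Y|=|K|-1.
\]
The vertices of $K$ have distinct colors. Hence there is a vertex $z\in K$ with $C(z)\notin\Gamma(X)$.

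Next we show that $U(z)\notin U(Y)$. Apply Lemma~\ref{lem:nbr} to the witness $u=f(z)$.
\begin{itemize}
\item If N1 holds, then $C(u)\notin\Gamma(X)$ by Invariant 2.
\item If N2 holds, then $C(u)\notin U(Y)$ by Lemma~\ref{lem:block}, since $B$ is clean.
\item If N3 holds, then $C(u)\notin\Gamma(X)$ for the same reason.
\end{itemize}
As $U(Y)\subseteq\Gamma(X)$, in all three situations $U(z)=C(u)\notin U(Y)$. Two cases remain.

\medskip
\noindent\textbf{Case 1: $U(z)\notin\Gamma(X)$.}
The colors $C(z)$ and $U(z)$ are distinct and both lie outside $\Gamma(X)$. So $X\cup\{z\}$ is expensive, and the successor $(X\cup\{z\},\emptyset)$ satisfies the invariants.

\medskip
\noindent\textbf{Case 2: $U(z)\in\Gamma(X)$.}
Then $U(z)\in\Gamma(X)\setminus U(Y)$, which implies $|Y|<2|X|$. So $(X,Y\cup\{z\})$ is a successor. It satisfies Invariant 1 because $X$ is unchanged, Invariant 2 by the choice of $z$, and Invariant 3 because $U(z)\in\Gamma(X)\setminus U(Y)$.
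\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $a=2$ and $m=\lfloor w/3\rfloor+1$. These values satisfy \eqref{eq:par}, and $G=G(w,m,2)$ has treewidth at most $w$ by Lemma~\ref{lem:width}.

Consider any proper CFON coloring of $G$. The state $(\emptyset,\emptyset)$ satisfies the invariants. Since the construction is finite, repeated use of Theorem~\ref{thm:tech} leads to a final state that satisfies them. By Lemma~\ref{lem:final}, the coloring has at least $w+1+m=\lfloor4w/3\rfloor+2$ colors.
\qed
\end{proof}

The graphs of treewidth at most $k-1$ form a minor-closed class of $k$-colorable graphs. Taking $w=k-1$ gives the following.

\begin{corollary}
For every $k\ge2$, there is a graph $G$ such that every minor of $G$ has a proper $k$-coloring and $\chipcf(G)\ge\lfloor(4k+2)/3\rfloor$. In particular, $G$ has no $K_{k+1}$ minor.
\end{corollary}

\subsection{Proofs of Lemmas \ref{lem:width} and \ref{lem:nbr}}\label{sec:structure}

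\begin{proof}[of Lemma~\ref{lem:nbr}]
When $z$ is created, it is joined to $Y$ and to the rest of $K$. These neighbors satisfy N1 and N2, respectively.

Any other edge at $z$ is added while expanding a state that contains $z$. Such a state is $(X\cup\{z\},\emptyset)$, or $(X,Y\cup\{z\})$, or is reached from one of these through successors. The vertices created for it therefore lie in $B$. In passing to a successor, either the first set is unchanged and the second gains a newly created vertex, or the first set gains a newly created vertex and the second is emptied. So a state that contains $z$ has one of two forms.
\begin{itemize}
\item It is $(X,Y')$ with $Y'\supseteq Y\cup\{z\}$. Its new cliques consist of candidates for $X$ and are complete to $Y'$. Their vertices satisfy N2.
\item It is $(X',Y')$ with $X'\supseteq X\cup\{z\}$. Its new cliques are joined to $z$ only if the state is final, and then they are complete to $X'$. Their vertices satisfy N3.
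\end{itemize}

For the last assertion, start at $(X\cup\{z\},\emptyset)$ and keep passing to a successor that enlarges the first set. We arrive at a final state $(X',\emptyset)$ with $X'\supseteq X\cup\{z\}$. Each of its $w+1$ branches is nonempty, as $m\le w$, and is complete to $X'$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:width}]
Every candidate has a neighbor, by the last assertion of Lemma~\ref{lem:nbr}. A vertex created by Rule~2 has a neighbor because $m\ge1$.

Take one node for each branch of each state $(X,Y)$. Give it the bag $X\cup Y\cup K$, where $K$ is the clique that Rule~1 or Rule~2 creates for the branch. The parent of this node is the node of the branch in which $(X,Y)$ arose as a successor. For the branches of $(\emptyset,\emptyset)$, the parent is an additional root with an empty bag.

Every edge is added together with a clique $K$, and both its ends lie in the corresponding bag. The set $X\cup Y$ is contained in the bag of the parent. So if a vertex lies in a bag other than the one where it was created, it also lies in the parent bag. The bags containing a given vertex thus form a subtree, and we have a tree decomposition.

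A bag that comes from Rule~2 has $w+1$ vertices. A bag that comes from Rule~1 has
\[
|X|+|Y|+(a|X|-|Y|+1)=(a+1)|X|+1\le(a+1)(m-1)+1\le w+1
\]
vertices.
\qed
\end{proof}

\section{Rainbow Colorings}\label{sec:rainbow}

\begin{definition}[Rainbow Coloring]
A coloring of $G$ is \emph{rainbow} on a tree decomposition of $G$ if no bag contains two vertices of the same color.
\end{definition}

\begin{theorem}\label{thm:rainbow}
For every $w\ge1$, there is a graph $G$ with $\tw(G)\le w$ such that every CFON coloring of $G$ that is rainbow on some tree decomposition of width at most $w$ uses at least $\lceil3(w+1)/2\rceil$ colors.
\end{theorem}

In a rainbow coloring, a candidate for $X$ cannot use a color of $C(X)$. Only the colors of $U(X)$ have to be ruled out, so smaller cliques suffice. To make this independent of the decomposition, we use a well-known fact; see Bodlaender \cite{Bod}.

\begin{lemma}\label{lem:common}
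If two vertices have at least $w+1$ common neighbors, then they share a bag in every tree decomposition of width at most $w$.
\end{lemma}

\begin{proof}
Suppose that the subtrees of $u$ and $v$ are disjoint. Let $t$ be the node in the subtree of $u$ that is closest to the subtree of $v$. The subtree of a common neighbor meets both subtrees, so it contains $t$. The bag at $t$ then contains $u$ and $w+1$ further vertices, a contradiction.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:rainbow}]
Let $a=1$ and $m=\lfloor w/2\rfloor+1$. These values satisfy \eqref{eq:par}. Let $G=G(w,m,1)$, and let $C$ be a CFON coloring that is rainbow on a tree decomposition of width at most $w$. Every edge lies in a bag, so $C$ is proper. By Lemmas \ref{lem:nbr} and \ref{lem:common},
\begin{equation}\label{eq:cand}
C(u)\notin C(X)\quad\text{whenever $u$ is a candidate for $X$.}
\end{equation}
We keep Invariants 1 and 2, and we strengthen the third.
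\begin{description}
\item[Invariant 3$'$.] The colors $U(y)$, for $y\in Y$, are distinct and lie in $U(X)$.
\end{description}

Let $(X,Y)$ be a non-final state that satisfies Invariants 1, 2 and 3$'$. Let $B$ be a clean branch of it, with clique $K$. By \eqref{eq:cand} and Lemma~\ref{lem:block}, no color of $C(X)\cup U(Y)$ occurs on $K$. Only $|X|-|Y|=|K|-1$ colors of $\Gamma(X)$ remain, so some $z\in K$ has $C(z)\notin\Gamma(X)$.

Apply Lemma~\ref{lem:nbr} to $u=f(z)$. Under N1 we have $C(u)\notin\Gamma(X)$ by Invariant 2, and under N3 we have the same by Lemma~\ref{lem:block}. Under N2 we have $C(u)\notin U(Y)$ by Lemma~\ref{lem:block} and $C(u)\notin C(X)$ by \eqref{eq:cand}. Thus $U(z)\notin C(X)\cup U(Y)$ in every case.

If $U(z)\notin\Gamma(X)$, then $(X\cup\{z\},\emptyset)$ satisfies the invariants. Otherwise $U(z)\in U(X)\setminus U(Y)$. Then $|Y|<|X|$, so $(X,Y\cup\{z\})$ is a successor, and it satisfies the invariants.

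Starting from $(\emptyset,\emptyset)$, we therefore reach a final state in which $X$ is expensive. By Lemma~\ref{lem:final}, the coloring has at least $w+1+m=\lceil3(w+1)/2\rceil$ colors.
\qed
\end{proof}

\section{List Coloring}\label{sec:list}

\begin{definition}[Conflict-Free Choosability]
A graph $G$ is \emph{CFON $k$-choosable} if, for every assignment of lists $L(v)$ of $k$ colors to its vertices, it has a CFON coloring $C$ with $C(v)\in L(v)$ for all $v$. It is \emph{properly CFON $k$-choosable} if $C$ can always be chosen to be proper.
\end{definition}

Liu \cite{Liu} proved that every graph of treewidth at most $w$ is properly CFON $(2w+1)$-choosable. We show that one color fewer fails, even without properness.

\begin{theorem}\label{thm:list}
For every $w\ge2$, there is a graph of treewidth at most $w$ that is not CFON $2w$-choosable.
\end{theorem}

With lists, we can prescribe that a new vertex avoids $\Gamma(X)$, provided that we have a branch for each possible value of $\Gamma(X)$. Cliques and helpers are no longer needed, and $X$ can grow to size $w$.

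\medskip
\noindent\textbf{Construction.}
All lists are subsets of $P=\{1,\dots,6w\}$. In this section, a state is a pair $(X,T)$, where $X$ is a set of at most $w$ vertices and $T\subseteq P$ has size $2|X|$. Expanding a state again creates $w+1$ disjoint branches.

\begin{framed}
\noindent\textbf{Rule 3 ($|X|<w$).} Create a vertex $x$, with no edges for now. Choose disjoint sets $L(x),L'(x)\subseteq P\setminus T$ of size $2w$ each; the list of $x$ is $L(x)$. For every two distinct colors $\alpha,\beta\in P\setminus T$, expand the state $(X\cup\{x\},T\cup\{\alpha,\beta\})$. The branch consists of $x$ and all the vertices created in these expansions.

\smallskip
\noindent\textbf{Rule 4 ($|X|=w$).} Create a \emph{terminal} $s$ with list $T$, and join it to every vertex of $X$. For each $x\in X$, create a \emph{link} with list $L'(x)$ that is adjacent only to $s$ and $x$. The branch consists of $s$ and these links.
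\end{framed}

\begin{proof}[of Theorem~\ref{thm:list}]
Let $H$ be the graph obtained by expanding $(\emptyset,\emptyset)$. It has no isolated vertices, and all its lists have size $2w$. Arrange the bags $X\cup\{x\}$ from Rule~3 and $X\cup\{s\}$ from Rule~4 in a tree, as in the proof of Lemma~\ref{lem:width}. For each link, add a leaf below the bag of its terminal, containing the link and its two neighbors. This shows that $\tw(H)\le\max\{w,2\}=w$.

Suppose that $C$ is a CFON coloring of $H$ from the lists. A link has exactly two neighbors, so they have different colors. Hence
\begin{equation}\label{eq:link}
C(s)\ne C(x)\quad\text{whenever a terminal $s$ is joined to $x$ by Rule 4.}
\end{equation}
Call a branch of $(X,T)$ clean if it contains no witness of a vertex of $X$. Every state has a clean branch, as $|X|\le w$. Each terminal in a branch of $(X,T)$ is joined to all of $X$ by Rule~4. So \eqref{eq:link} and Lemma~\ref{lem:block} give
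\begin{equation}\label{eq:term}
C(s)\notin\Gamma(X)\quad\text{for every terminal $s$ in a clean branch of $(X,T)$.}
\end{equation}

Call a state \emph{correct} if $\Gamma(X)=T$. The state $(\emptyset,\emptyset)$ is correct. Let $(X,T)$ be a correct state with $|X|<w$, and let $x$ be the vertex that Rule~3 creates for a clean branch of it. Then $C(x)\in P\setminus T$. The witness of $x$ is a link or a terminal of this branch.
\begin{itemize}
\item If it is a link, then $U(x)\in L'(x)$, which is disjoint from $T\cup L(x)$.
\item If it is a terminal, then $U(x)\notin T$ by \eqref{eq:term}, and $U(x)\ne C(x)$ by \eqref{eq:link}.
\end{itemize}
In both cases, $C(x)$ and $U(x)$ are distinct colors of $P\setminus T$. So the state $(X\cup\{x\},T\cup\{C(x),U(x)\})$ is expanded by Rule~3, and it is correct.

After $w$ steps, we have a correct state $(X,T)$ with $|X|=w$. Let $s$ be the terminal of one of its clean branches. By \eqref{eq:term}, $C(s)\notin\Gamma(X)=T$. But $T$ is the list of $s$, a contradiction.
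\qed
\end{proof}

Together with Liu's bound, this gives the exact value in both settings.

\begin{corollary}
Let $w\ge2$. The least $k$ such that every graph of treewidth at most $w$ is CFON $k$-choosable is $2w+1$. The same holds for proper CFON choosability.
\end{corollary}

\end{document}
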